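\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Sharp Second Term for the Little Grothendieck Problem\\ over the Orthogonal and Unitary Groups}
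\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The little Grothendieck problem over the orthogonal group asks for orthogonal $d\times d$ matrices $O_1,\dots,O_n$ that maximize $\sum_{ij}\tr(C_{ij}^TO_iO_j^T)$, where $C$ is positive semidefinite. Bandeira, Kennedy and Singer obtained the approximation ratio $\alpha_\RR(d)^2$ by Gaussian rounding of a semidefinite relaxation. Here $\alpha_\RR(d)$ is the mean singular value of a normalized Gaussian matrix.

We give a polynomial time, non-Gaussian rounding of the same relaxation with ratio $\alpha_\RR(d)^2+c_d\,n^{-1/3}$, where $c_d>0$. Both terms are sharp. An integrality gap shows that the order $n^{-1/3}$ is the best possible for this relaxation, and for every fixed $d$ and $\varepsilon>0$ we prove that the ratio $\alpha_\RR(d)^2+\varepsilon$ is NP-hard to achieve. The guarantee is new even for binary variables, where hyperplane rounding cannot do better than $2/\pi+O(n^{-1/2})$. All of these results also hold over the unitary group and over Stiefel manifolds.
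\end{abstract}

\section{Introduction}

Let $\KK$ be $\RR$ or $\CC$, and let $C\in\KK^{dn\times dn}$ be positive semidefinite with $d\times d$ blocks $C_{ij}$. The little Grothendieck problem over the orthogonal group $\OOO_d$ (if $\KK=\RR$) or the unitary group $\UUU_d$ (if $\KK=\CC$) is
\begin{equation}\label{eq:opt}
\OPT(C)=\max_{\substack{O_i\in\KK^{d\times d}\\ O_iO_i^*=I}}\ \sum_{i=1}^n\sum_{j=1}^n\tr\left(C_{ij}^*O_iO_j^*\right).
\end{equation}
For $\KK=\RR$ and $d=1$ the variables are signs, and Max-Cut is a special case. The standard relaxation, which extends that of Goemans and Williamson~\cite{GW}, is
\begin{equation}\label{eq:sdp}
\SDP(C)=\max\left\{\tr(CG):\ G\in\KK^{dn\times dn},\ G\succeq0,\ G_{ii}=I\right\}.
\end{equation}

For signs, Rietz~\cite{Rietz} and Nesterov~\cite{Nesterov} showed that $\OPT\geq\frac2\pi\SDP$. Bandeira, Kennedy and Singer~\cite[Theorem 1]{BKS} extended this to every $d$. Their algorithm, Orthogonal-Cut, has approximation ratio $\alpha_\KK(d)^2$, and the integrality gap of (\ref{eq:sdp}) tends to this number as $n\to\infty$. They asked whether it is also the threshold for hardness of approximation. For signs, Bri\"et, de Oliveira Filho and Vallentin~\cite{BOV} improved the ratio to $\frac2\pi+\Theta(1/n)$. For $d\geq2$ we know of no earlier improvement.

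Our main result is a better ratio for all $d$ and $n$, attained by Algorithm~\ref{alg:main} below.

\begin{theorem}\label{thm:main}
For every $d\geq1$ there is $c_d>0$ with the following property. For every $n$ and every $C\succeq0$ in $\KK^{dn\times dn}$, the orthogonal (or unitary) matrices $V_1,\dots,V_n$ returned by Algorithm~\ref{alg:main} satisfy
\[
\EE\left[\sum_{i=1}^n\sum_{j=1}^n\tr\left(C_{ij}^*V_iV_j^*\right)\right]\geq\left(\alpha_\KK(d)^2+\frac{c_d}{n^{1/3}}\right)\SDP(C).
\]
In particular, the same bound holds with $\OPT(C)$ in place of $\SDP(C)$.
\end{theorem}

\begin{definition}[\cite{BKS}]
Write $\|\cdot\|_1$ for the sum of the singular values. For $r\geq d$, let $Z\in\KK^{d\times r}$ have i.i.d.\ $\KK$-valued $\NNN(0,1/r)$ entries. Set $\alpha_\KK(d,r)=\frac1d\EE\|Z\|_1$ and $\alpha_\KK(d)=\alpha_\KK(d,d)$.
\end{definition}

Neither term of Theorem~\ref{thm:main} can be improved, in the following sense. Theorem~\ref{thm:gap} gives a matching integrality gap, so that
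\[
\min_{0\neq C\succeq0}\frac{\OPT(C)}{\SDP(C)}=\alpha_\KK(d)^2+\Theta_d\left(n^{-1/3}\right).
\]
Theorem~\ref{thm:hard} shows that every constant ratio above $\alpha_\KK(d)^2$ is NP-hard to achieve, by any method. This answers the question of~\cite{BKS}. We have not optimized $c_d$, which is small, or the degree of the running time, which is large.

One may also let the $O_i$ in (\ref{eq:opt}) range over the Stiefel manifold $\{O\in\KK^{d\times r}:OO^*=I\}$, for a fixed $r\geq d$. The three theorems then hold with $\alpha_\KK(d,r)$ in place of $\alpha_\KK(d)$, and with constants that depend on $d$ and $r$. This costs no extra work, so the algorithm and the proofs are written for general $r$. From now on $\alpha=\alpha_\KK(d,r)$, and $\lesssim$ hides positive factors that depend only on $d$ and $r$.

\textbf{Organization of the paper:} Section~\ref{sec:alg} describes the algorithm and Section~\ref{sec:related} compares it with earlier work. Section~\ref{sec:app} lists applications. Section~\ref{sec:analysis} bounds the gain over $\alpha^2$ by a tensor norm, and Section~\ref{sec:gain} estimates that norm. The integrality gap is in Section~\ref{sec:gap}, the hardness result is in Section~\ref{sec:hard}, and Section~\ref{sec:open} contains open problems.

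\subsection{Algorithm}\label{sec:alg}

We may assume that $C\neq0$ and rescale so that $\SDP(C)=1$. Let $G=XX^*$ solve (\ref{eq:sdp}), where $X$ has row blocks $X_i\in\KK^{d\times dn}$ with $X_iX_i^*=I$. The dual program minimizes $\tr\Lambda$ over block diagonal $\Lambda=\mathrm{diag}(\Lambda_1,\dots,\Lambda_n)\succeq C$. Both programs are strictly feasible, so an optimal $\Lambda$ exists and satisfies
\begin{equation}\label{eq:kkt}
\Lambda_i\succeq0,\qquad\tr\Lambda=1,\qquad CX=\Lambda X.
\end{equation}

We identify $\KK^d$ with $\RR^D$ and $\KK^{dn}$ with $\RR^N$, where $D=d\dim_\RR\KK$ and $N=Dn$, using the inner product $\ip ab=\re a^*b$. The letters $g,g_0,g_1,\dots$ denote independent standard Gaussian vectors in $\RR^N$. Let $R'\in\KK^{dn\times(r-1)}$ have further independent copies of $g$ as its columns. Put $\beta=\alpha/\sqrt{r\dim_\RR\KK}$ and, for $y\in\RR^N$,
\begin{equation}\label{eq:F}
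F(y)=\EE_{R'}\sum_{i=1}^n\Big(2\beta\|\Lambda_iX_iR\|_1-\beta^2\tr(R^*X_i^*\Lambda_iX_iR)\Big),\qquad R=[\,y\ \ R'\,].
\end{equation}
For $m\in\{4,6,8,10\}$ define the symmetric tensor
\[
T_m=(-1)^{m/2+1}\,\nabla_y^m\,\EE F(y+g)\Big|_{y=0}\in(\RR^N)^{\otimes m}.
\]
Up to sign and normalization, its entries are the Hermite coefficients of $F$ of degree $m$.

We call the $m$ indices of a tensor $Q\in(\RR^N)^{\otimes m}$ its \emph{legs}. For $\emptyset\neq J\subsetneq[m]$, let $\|Q\|_J$ be the operator norm of the flattening of $Q$ whose rows are indexed by the legs in $J$ and whose columns are indexed by the other legs. Set
\[
\|Q\|_\flat=\max_J\|Q\|_J,\qquad\|T\|_\sharp=\max\left\{\ip TQ:\ \|Q\|_\flat\leq1\right\}.
\]
The second maximum is a semidefinite program. When $T$ is symmetric, averaging over permutations of the legs shows that it is attained at a symmetric $Q$.

Finally, for $M\in\KK^{d\times r}$ let $\PPP(M)$ be a polar factor of $M$. Thus $\PPP(M)$ maximizes $\re\tr(O^*M)$ subject to $OO^*=I$, and the maximum equals $\|M\|_1$.

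\begin{algorithm}\label{alg:main}
Compute $X$ and $\Lambda$. Let $t\in(0,\frac12]$ be the constant, depending only on $d$ and $r$, that is chosen in Section~\ref{sec:analysis}. For each $m\in\{4,6,8,10\}$, with $\ell=m-2$, do the following.
\begin{enumerate}
\item Find a symmetric $Q$ with $\|Q\|_\flat\leq1$ and $\ip{T_m}Q=\|T_m\|_\sharp$.
\item Form the symmetric $N\times N$ matrices
\[
H=(-1)^{\ell/2}\,t\,Q(\cdot,\cdot,g_1,\dots,g_\ell),\qquad B=H+H^2-\EE H^2,
\]
and the vector
\begin{equation}\label{eq:y}
y=\frac{g_1+\dots+g_\ell}{\sqrt{2\ell}}+\frac1{\sqrt2}(I+B)^{1/2}g_0.
\end{equation}
\item Set $R=[\,y\ \ R'\,]$ and $V_i=\PPP(\Lambda_iX_iR)$.
\end{enumerate}
Return the best of the four solutions.
\end{algorithm}

If $Q_{(1)}$ is the flattening of $Q$ along one leg, then $\EE H^2=t^2Q_{(1)}Q_{(1)}^T\preceq\frac14I$. Also $H+H^2\succeq-\frac14I$. Hence $B\succeq-\frac12I$, and (\ref{eq:y}) is well defined.

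We describe the algorithm in exact arithmetic, but inverse polynomial accuracy is enough, so it runs in polynomial time for fixed $d$ and $r$. Indeed, a feasible pair $(G,\Lambda)$ with $\tr\Lambda=1$ and duality gap $\varepsilon$ changes (\ref{eq:square}) below by at most $2\beta\sqrt\varepsilon\|R\|$, by Cauchy--Schwarz for the form $\Lambda-C$. The entries of $T_m$ are Gaussian expectations of bounded variance and can be estimated by sampling. An error $\varepsilon$ in $T_m$, in Frobenius norm, costs at most $2\varepsilon\sqrt N$ in step 1, since $\|Q\|_F\leq\sqrt N$. These losses are absorbed by halving $c_d$.

\subsection{Relation to earlier work}\label{sec:related}

Orthogonal-Cut returns $\PPP(X_iR)$ for a Gaussian matrix $R$. For signs this is hyperplane rounding, and the argument of~\cite{BOV} gives the ratio $\frac2\pi+\Omega(1/k)$ when $G$ has rank $k$. Some optimal $G$ has rank $O(\sqrt n)$~\cite{Barvinok,Pataki}, so known results combine to give $\frac2\pi+\Omega(n^{-1/2})$. Theorem~\ref{thm:main} improves on this for large $n$. A new rounding is needed, since Proposition~\ref{prop:hyperplane} shows that hyperplane rounding cannot pass the order $n^{-1/2}$.

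Bri\"et, Regev and Saket~\cite{BRS} proved tight NP-hardness for $\OOO_1$, for $\UUU_1$, and for the non-commutative Grothendieck problem. The rank constrained problem with $d=1$ was treated in~\cite{BOV}, by a reduction that starts from Unique Games. Zhao and Rubin~\cite{ZR} record the threshold for larger $d$ as unknown. Our hardness proof is the reduction of~\cite{BRS,GRSW} with matrix valued coordinates. The other main question of~\cite{BKS}, the monotonicity of $\alpha_\KK(d)$, was recently settled by Hutn\'ik~\cite{Hutnik}. We do not use it.

Several ingredients of our algorithm have precedents. Inequality (\ref{eq:square}) is a form of the method of Rietz~\cite{Rietz}, which also underlies~\cite{BKS}. A small Hermite perturbation of hyperplane rounding was used in~\cite{BMMN} to beat Krivine's bound. Gaussian steps with an adaptively chosen covariance appear in~\cite{Sticky,Subag}. Lemma~\ref{lem:contract} is a known estimate, see for instance~\cite{DNY}. The main new steps are Lemma~\ref{lem:step} and Theorem~\ref{thm:tensor}.

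\section{Applications}\label{sec:app}

\subsection{Orthogonal Procrustes}

Given point clouds $A_1,\dots,A_n\in\KK^{d\times k}$, the maximization form of the Procrustes problem is (\ref{eq:opt}) with $C_{ij}=A_iA_j^*$. Its objective is $\|\sum_iA_i^*O_i\|_F^2$. Dualizing the Frobenius norm and maximizing over each $O_i$ gives
\begin{equation}\label{eq:dual}
\sqrt{\OPT(C)}=\max_{\substack{Y\in\KK^{k\times r}\\ \|Y\|_F\leq1}}\ \sum_{i=1}^n\|A_iY\|_1.
\end{equation}
Theorem~\ref{thm:main} applies to this problem. The instances of Sections~\ref{sec:gap} and~\ref{sec:hard} are given in this form, so $\alpha_\RR(d)^2$ is its exact approximation threshold in each dimension $d$, unless $\mathrm P=\mathrm{NP}$ or randomized algorithms can solve NP-hard problems. For clouds in $\RR^3$ the threshold is $0.6704\ldots$.

\subsection{Global Registration}

Registration of partially overlapping clouds by rigid motions reduces to (\ref{eq:opt}) with $C\succeq0$ once the translations are eliminated~\cite[Section 2.2]{BKS}. That formulation therefore inherits the ratio of Theorem~\ref{thm:main}.

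\section{Analysis of the rounding}\label{sec:analysis}

We first explain informally where the exponent comes from. For signs, $F(y)=\sum_i\Lambda_i\psi(X_iy)$ with $\psi(x)=2\alpha|x|-\alpha^2x^2$, and $T_m$ is a multiple of the $m$-th moment tensor of the unit vectors $X_i$. A Gaussian $y$ gives $\EE F=\frac2\pi$. Suppose that the $X_i$ are spread evenly over $k$ dimensions. Reducing the fluctuations of $|y|$ then gains about $1/k$. Moreover, $n$ points reproduce the high moments of the sphere only imperfectly, and adapting $y$ to the error gains about $\sqrt{k/n}$. One of these two gains is at least $n^{-1/3}$.

The proof rests on three statements.

\begin{lemma}\label{lem:base}
For a fixed $y$, the solution formed in step 3 has expected objective value at least $F(y)$. Moreover, $\EE F(g)\geq\alpha^2$.
\end{lemma}

\begin{lemma}\label{lem:step}
There is $K=K(d,r)\geq1$ such that the following holds. Let $m\in\{4,6,8,10\}$ and $0<t\leq\frac12$, and let $Q$ be symmetric with $\|Q\|_\flat\leq1$ and $\ip{T_m}Q\geq0$. Then the vector (\ref{eq:y}) satisfies
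\[
\EE F(y)-\EE F(g)\geq2^{-18}\,t\,\ip{T_m}Q-Kt^2\|T_4\|_\sharp.
\]
\end{lemma}

\begin{theorem}\label{thm:tensor}
Let $\delta=\max\{\|T_m\|_\sharp:m=4,6,8,10\}$. Then $\delta\gtrsim n^{-1/3}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t=2^{-19}/K$, and consider an $m$ with $\|T_m\|_\sharp=\delta$. By Lemmas~\ref{lem:base} and~\ref{lem:step}, the corresponding solution has expected value at least
\[
\alpha^2+2^{-18}t\delta-Kt^2\delta=\alpha^2+2^{-19}t\delta.
\]
Theorem~\ref{thm:tensor} completes the proof.
\end{proof}

We prove the two lemmas in this section and Theorem~\ref{thm:tensor} in the next.

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Stack the $V_i$ into $V\in\KK^{dn\times r}$, so that the objective is $\tr(V^*CV)$. Expand $\tr\big((V-\beta XR)^*C(V-\beta XR)\big)\geq0$ and use $CX=\Lambda X$ to get
\begin{equation}\label{eq:square}
\tr(V^*CV)\geq2\beta\re\tr(V^*\Lambda XR)-\beta^2\tr(R^*X^*\Lambda XR).
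\end{equation}
By the choice of the $V_i$, the right side is the sum in (\ref{eq:F}). This proves the first claim.

If $y=g$, then $\beta X_iR=\alpha Z$, where $Z$ has i.i.d.\ $\NNN(0,1/r)$ entries. We have $\EE ZZ^*=I$. The matrix $\EE Z\PPP(Z)^*=\EE(ZZ^*)^{1/2}$ is invariant under orthogonal (or unitary) conjugation and has trace $d\alpha$, so it equals $\alpha I$, as in~\cite[Lemma 6]{BKS}. Hence $\EE\|\Lambda_iZ\|_1\geq\EE\re\tr(\PPP(Z)^*\Lambda_iZ)=\alpha\tr\Lambda_i$, and $\EE F(g)\geq(2\alpha^2-\alpha^2)\tr\Lambda=\alpha^2$.
\end{proof}

Lemma~\ref{lem:step} needs two auxiliary results. The first is a L\'evy--Khintchine representation of $F$. It contains everything that we use about the trace norm until Section~\ref{sec:gap}. Put $\lambda_i=\tr\Lambda_i$, so that $\lambda_i\geq0$ and $\sum_i\lambda_i=1$.

\begin{lemma}\label{lem:levy}
There are a quadratic form $q$, unit vectors $v_1,\dots,v_n\in\RR^N$, and a positive measure $\nu$ on $\RR^N$ with $\int\min(1,|\omega|^2)\,d\nu<\infty$, such that the following hold for $m\in\{4,6,8,10\}$.
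\begin{enumerate}
\item[(a)] $F(y)=F(0)-q(y)+\int(1-\cos\ip\omega y)\,d\nu(\omega)$, and $T_m=\int\omega^{\otimes m}e^{-|\omega|^2/2}\,d\nu(\omega)$.
\item[(b)] $\ip{T_m}{u^{\otimes m}}\gtrsim\sum_i\lambda_i\ip{v_i}u^m$ for all $u\in\RR^N$.
\item[(c)] $\int p(\omega)e^{-|\omega|^2/8}\,d\nu\lesssim\int p(\omega)e^{-|\omega|^2/2}\,d\nu$ for every nonnegative homogeneous polynomial $p$ of degree $4$ or $8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $q(y)=\beta^2y^*X^*\Lambda Xy$. Indices with $\Lambda_i=0$ contribute nothing, and for them $v_i$ is arbitrary. Fix any other $i$, and put $L=\Lambda_i/\|\Lambda_i\|$, $z=X_iy$ and $Z=X_iR'$. For $W\succeq0$ we have $\tr W^{1/2}=\frac1\pi\int_0^\infty\log\det(I+s^{-2}W)\,ds$. The rank one update formula for determinants then gives
\[
\big\|L[\,z\ \ Z\,]\big\|_1-\|LZ\|_1=\frac1\pi\int_0^\infty\log(1+z^*Mz)\,ds,\qquad M=L(s^2I+LZZ^*L)^{-1}L.
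\]
If $x$ is a standard Gaussian vector in $\RR^D$, then
\[
\log(1+z^*Mz)=\int_0^\infty\left(1-e^{-\tau z^*Mz}\right)\frac{e^{-\tau}}\tau\,d\tau=\int_0^\infty\EE_x\left[1-\cos\ip\omega y\right]\frac{e^{-\tau}}\tau\,d\tau,
\]
where $\omega=\sqrt{2\tau}\,X_i^*M^{1/2}x$. Let $\nu_i$ be the image, under $(s,\tau,Z,x)\mapsto\omega$, of the product of $\frac{2\beta}\pi\|\Lambda_i\|\,\tau^{-1}e^{-\tau}\,ds\,d\tau$ with the laws of $Z$ and $x$. Let $\nu=\sum_i\nu_i$.

The first formula in (a) follows from Tonelli's theorem. Since $\EE F(g)$ is finite, so is $\int(1-e^{-|\omega|^2/2})\,d\nu$, which is the integrability claim. Up to a polynomial of degree two, $\EE F(y+g)$ equals $\int(1-e^{-|\omega|^2/2}\cos\ip\omega y)\,d\nu$. Differentiating gives the formula for $T_m$.

For (b), let $e$ be a unit vector with $Le=e$, and set $v_i=X_i^*e$. The integrand $\ip\omega u^me^{-|\omega|^2/2}$ is nonnegative, so we may restrict to $s\in[1,2]$, $\tau\in[\frac12,1]$ and $\|Z\|\leq1$. These parameters have measure $\gtrsim\|\Lambda_i\|\geq\lambda_i/d$. For them $\frac15ee^*\preceq\frac15L^2\preceq M\preceq I$, so $|\omega|^2\leq2|x|^2$. By rotation invariance of $x$,
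\[
\EE_x\left[\ip\omega u^me^{-|\omega|^2/2}\right]\geq\EE_x\left[\ip x{M^{1/2}X_iu}^me^{-|x|^2}\right]\gtrsim|M^{1/2}X_iu|^m\gtrsim\ip{v_i}u^m.
\]

For (c), fix $i,s,\tau,Z$, so that $\omega=\Gamma x$ for a linear map $\Gamma$. Substituting $x=2x'$ in the Gaussian integral, and using $e^{-2|x'|^2}\leq e^{-|x'|^2/2}$, gives
\[
\EE_x\left[p(\Gamma x)e^{-|\Gamma x|^2/8}\right]\leq2^{D+8}\,\EE_x\left[p(\Gamma x)e^{-|\Gamma x|^2/2}\right].
\]
Now integrate over the parameters.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $S$ be obtained by contracting one or more legs of a tensor $P$ with as many legs of a tensor $Q$, so that each of $P$ and $Q$ keeps at least one free leg. Then $\|S\|_\flat\leq\|P\|_\flat\|Q\|_\flat$.
\end{lemma}

\begin{proof}
Split the free legs into nonempty sets of inputs and outputs. Both tensors have a free leg, so one of them has an input while the other has an output. Say $P$ has an input and $Q$ has an output. View $P$ as a map from its inputs to its outputs and the contracted legs. View $Q$ as a map from its inputs and the contracted legs to its outputs. Both are flattenings with legs on each side. The chosen flattening of $S$ is the composition $(I\otimes Q)(P\otimes I)$.
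\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Write $y_0=(g_1+\dots+g_\ell)/\sqrt{2\ell}$ and $b=\frac14\omega^TB\omega$. Since $\EE B=0$ we have $\EE yy^T=I$, and so $\EE q(y)=\EE q(g)$. Integrating out $g_0$ in Lemma~\ref{lem:levy}(a) gives
\begin{equation}\label{eq:diff}
\EE F(y)-\EE F(g)=\int e^{-|\omega|^2/4}\,\EE\left[\cos\ip\omega{y_0}\,(1-e^{-b})\right]d\nu(\omega).
\end{equation}
As $B\succeq-\frac12I$, we have $b\geq-|\omega|^2/8$, and therefore
\begin{equation}\label{eq:taylor}
|1-e^{-b}-b|\leq\tfrac12b^2e^{|\omega|^2/8}.
\end{equation}

Let $Q(\omega^s)$ be the tensor obtained by inserting $\omega$ into $s$ legs of $Q$. For $1\leq s\leq\ell$, let $G_s(\omega)$ be the $N^s\times N^s$ matrix obtained by contracting two copies of $Q(\omega^1)$ along $\ell+1-s$ legs. Set
\[
p(\omega)=\|Q(\omega^2)\|_F^2+\sum_{s=1}^\ell\|G_s(\omega)\|_F^2.
\]
Each of these $\ell+1$ terms has the form $\ip P{\omega^{\otimes4}}$ with $\|P\|_\flat\leq1$. For the first term, apply Lemma~\ref{lem:contract} to two copies of $Q$ contracted along $\ell$ legs. For the others, apply it to two copies of $Q$ contracted along $\ell+1-s$ legs, and then to two copies of the result contracted along $2s$ legs. Parts (a) and (c) of Lemma~\ref{lem:levy} now give
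\begin{equation}\label{eq:p}
\int p(\omega)e^{-|\omega|^2/8}\,d\nu\lesssim\|T_4\|_\sharp.
\end{equation}

Writing $g_ag_a^T=I+(g_ag_a^T-I)$ in $|H\omega|^2$, we obtain
\begin{equation}\label{eq:b}
4b=(-1)^{\ell/2}t\,\ip{Q(\omega^2)}{g_1\otimes\dots\otimes g_\ell}+t^2\sum_{\emptyset\neq J\subseteq[\ell]}\Big\langle G_{|J|}(\omega),\ \bigotimes_{a\in J}(g_ag_a^T-I)\Big\rangle.
\end{equation}
The covariance operator of $g_ag_a^T-I$ has norm at most $2$, and the $g_a$ are independent. Thus $\EE b^2\lesssim t^2p(\omega)$.

Next, for $\xi\in\RR^N$,
\[
\EE\, e^{\mathrm i\ip\xi g}g=\mathrm i\,e^{-|\xi|^2/2}\xi,\qquad\EE\, e^{\mathrm i\ip\xi g}(gg^T-I)=-e^{-|\xi|^2/2}\xi\xi^T.
\]
Applying these identities to (\ref{eq:b}) with $\xi=\omega/\sqrt{2\ell}$ yields
\[
4\,\EE\left[b\cos\ip\omega{y_0}\right]=e^{-|\omega|^2/4}\left(\frac{t\,\ip Q{\omega^{\otimes m}}}{(2\ell)^{\ell/2}}+t^2\sum_{s=1}^\ell\binom\ell s\frac{(-1)^s}{(2\ell)^s}\|Q(\omega^{s+1})\|_F^2\right).
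\]
Here $\|Q(\omega^{s+1})\|_F^2\leq|\omega|^{2s-2}p(\omega)$, and $|\omega|^{2s-2}e^{-|\omega|^2/4}$ is bounded. Together with (\ref{eq:taylor}), this shows that the integrand of (\ref{eq:diff}) is at least
\[
\frac t{4(2\ell)^{\ell/2}}\ip Q{\omega^{\otimes m}}e^{-|\omega|^2/2}-K't^2p(\omega)e^{-|\omega|^2/8}
\]
for an absolute constant $K'$. Integrate, use (\ref{eq:p}), and note that $4(2\ell)^{\ell/2}\leq2^{18}$ for $\ell\leq8$.
\end{proof}

\section{The size of the gain}\label{sec:gain}

We now prove Theorem~\ref{thm:tensor}. By Lemma~\ref{lem:levy}(b), $\delta>0$. Suppose that
\begin{equation}\label{eq:eta}
n\delta^3\leq\eta,
\end{equation}
where $\eta\leq1$. In particular $\delta\leq1$. We derive a contradiction when $\eta$ is small enough in terms of $d$ and $r$. No implied constant depends on $\eta$.

The plan is to test $T_{10}$ against the tenth moment tensor of the $v_i$, whose Frobenius norm is at least $n^{-1/2}$. The bounds on $T_4$, $T_6$ and $T_8$ let us modify this tensor until all of its flattenings are small.

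\subsection{Removing heavy directions}

Let $\Sigma=\sum_i\lambda_iv_iv_i^T$, and let $(e_a)$ be an orthonormal eigenbasis of $\Sigma$. Since $\|\sum_ae_a^{\otimes4}\|_\flat=1$, Lemma~\ref{lem:levy}(b) and Jensen's inequality give
\[
\delta\geq\sum_a\ip{T_4}{e_a^{\otimes4}}\gtrsim\sum_a(e_a^T\Sigma e_a)^2=\tr\Sigma^2.
\]
Let $\Pi_0$ be the spectral projection of $\Sigma$ for the eigenvalues that are at most $4\tr\Sigma^2$, and put $u_i=\Pi_0v_i$. The other eigenvalues sum to at most $\frac14$, so $\sum_i\lambda_i(1-|u_i|^2)\leq\frac14$. Hence the set $\III=\{i:|u_i|^2\geq\frac12\}$ has weight $\sum_{i\in\III}\lambda_i\geq\frac12$.

We will shrink $\III$ three times by Markov's inequality, each time keeping at least half of its weight. For the current $\III$, let $U_p$ be the matrix with columns $\sqrt{\lambda_i}\,u_i^{\otimes p}$, $i\in\III$, and define
\[
k_p=\|U_p\|^2,\qquad\rho_p(i)=\sum_{j\in\III}\lambda_j|\ip{u_i}{u_j}|^p,\qquad S_m=\sum_{i\in\III}\lambda_iu_i^{\otimes m}.
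\]
Shrinking $\III$ does not increase $k_p$ or $\rho_p(i)$. The matrix $U_p^TU_p$ has entries $\sqrt{\lambda_i\lambda_j}\ip{u_i}{u_j}^p$. It has the same eigenvalues as the matrix with entries $\lambda_j\ip{u_i}{u_j}^p$, so $k_p\leq\max_{i\in\III}\rho_p(i)$. Also $k_{p+1}\leq k_p$, because entrywise multiplication by a positive semidefinite matrix with diagonal at most $1$ does not increase the operator norm. By the choice of $\Pi_0$,
\begin{equation}\label{eq:k1}
\rho_2(i)\leq k_1\lesssim\delta.
\end{equation}
The flattenings of $S_m$ are the matrices $U_pU_{m-p}^T$. Thus, for even $m$,
\begin{equation}\label{eq:S}
\|S_m\|_J^2\leq k_{|J|}\,k_{m-|J|},\qquad\|S_m\|_F^2=\sum_{i\in\III}\lambda_i\rho_m(i).
\end{equation}

For an orthogonal projection $\Pi\preceq\Pi_0$ and a tensor $S$, let $\Pi S$ denote the result of applying $\Pi$ to every leg of $S$. This increases neither $\|S\|_F$ nor any $\|S\|_J$. Since $\ip{v_i}{\Pi u_j}=\ip{\Pi u_i}{\Pi u_j}$, Lemma~\ref{lem:levy}(b) gives, for $m\in\{4,6,8,10\}$,
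\begin{equation}\label{eq:key}
\|\Pi S_m\|_F^2=\sum_{i,j\in\III}\lambda_i\lambda_j\ip{\Pi u_i}{\Pi u_j}^m\lesssim\ip{T_m}{\Pi S_m}\leq\delta\,\|S_m\|_\flat.
\end{equation}

\subsection{Moments of order four, six and eight}

By (\ref{eq:k1}) and (\ref{eq:S}), $\|S_4\|_\flat\lesssim\delta$. So (\ref{eq:key}) with $\Pi=\Pi_0$ gives $\sum_{i\in\III}\lambda_i\rho_4(i)\lesssim\delta^2$. We shrink $\III$ so that $\rho_4(i)\lesssim\delta^2$ for all $i\in\III$. Since $\rho_3\leq\sqrt{\rho_2\rho_4}$, we then have $k_3\lesssim\delta^{3/2}$ and $k_4\lesssim\delta^2$.

It follows that $\|S_6\|_\flat^2\leq\max(k_1k_5,k_2k_4,k_3^2)\lesssim\delta^3$. So (\ref{eq:key}) gives $\sum_{i\in\III}\lambda_i\rho_6(i)\lesssim\delta^{5/2}$. We shrink $\III$ a second time, so that $\rho_6(i)\lesssim\delta^{5/2}$ for all $i\in\III$. From now on
\begin{equation}\label{eq:k}
k_1,k_2\lesssim\delta,\qquad k_3\lesssim\delta^{3/2},\qquad k_4,k_5\lesssim\delta^2,\qquad k_p\lesssim\delta^{5/2}\quad(p\geq6).
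\end{equation}
In particular,
\begin{equation}\label{eq:kk}
k_pk_{8-p}\lesssim\delta^{7/2}\quad(1\leq p\leq7),\qquad\qquad k_pk_{10-p}\lesssim\delta^4\quad(3\leq p\leq7).
\end{equation}

\subsection{Correcting the tenth moment}

By (\ref{eq:kk}), the flattenings of $S_{10}$ with at least three legs on each side have norm $\lesssim\delta^2$. Those with two legs on one side may be larger, and we repair them by a small subtraction.

\begin{lemma}\label{lem:W}
After shrinking $\III$ a third time, there is a symmetric tensor $W$ of order $10$ such that:
\begin{enumerate}
\item[(i)] $\|W\|_J\lesssim\delta^2$ whenever $2\leq|J|\leq8$;
\item[(ii)] $\|S_{10}-W\|_F^2\lesssim\delta^3$;
\item[(iii)] $|\ip{T_{10}}{\Pi(S_{10}-W)}|\lesssim\delta^3$ for every orthogonal projection $\Pi\preceq\Pi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $\Theta=U_2U_2^T$ is positive semidefinite, and $\tr\Theta^2=\|S_4\|_F^2\lesssim\delta^2$. Let $P$ be its spectral projection for the eigenvalues above $\delta^{3/2}$, and let $M_i=Pu_i^{\otimes2}$. The range of $\Theta$ consists of symmetric tensors, so $M_i$ is symmetric. Moreover,
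\[
\sum_{i\in\III}\lambda_i\|M_i\|_F^2=\tr(P\Theta)\leq\delta^{-3/2}\tr\Theta^2\lesssim\delta^{1/2}.
\]
Keeping $P$ fixed, we shrink $\III$ so that $\|M_i\|_F^2\lesssim\delta^{1/2}$ for all $i\in\III$. The bound $\|(I-P)U_2\|^2\leq\delta^{3/2}$ survives the deletion of columns.

For a pair $e\subset[10]$, let $E_e$ be the tensor $\sum_{i\in\III}\lambda_iM_i\otimes u_i^{\otimes8}$ with $M_i$ placed on the two legs in $e$. Set
\[
W=S_{10}-\sum_eE_e,
\]
where the sum runs over all $45$ pairs. This tensor is symmetric.

For (i) we may assume that $2\leq|J|\leq5$. Let $e\neq J$ be a pair, and put $p=|J\setminus e|$, so that $1\leq p\leq5$. The $J$-flattening of $E_e$ is
\[
(U_p\otimes I)\ \mathrm{diag}\big(\widetilde M_i\big)_{i\in\III}\ (U_{8-p}\otimes I)^T,
\]
where $\widetilde M_i$ is $M_i$ arranged as a row, a square matrix or a column, according to $|e\cap J|$. In each case $\|\widetilde M_i\|\leq\|M_i\|_F$. So (\ref{eq:kk}) gives $\|E_e\|_J^2\lesssim\delta^{1/2}k_pk_{8-p}\lesssim\delta^4$. If $|J|\geq3$, the only other term of $W$ is $S_{10}$, and $\|S_{10}\|_J^2\lesssim\delta^4$ by (\ref{eq:S}) and (\ref{eq:kk}). If $|J|=2$, what remains is $S_{10}-E_J$. Its flattening is $(I-P)U_2U_8^T$, whose squared norm is at most $\delta^{3/2}k_8\lesssim\delta^4$.

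For (ii), flatten $E_e$ along $e$ to get $\|E_e\|_F^2\leq k_8\sum_{i\in\III}\lambda_i\|M_i\|_F^2\lesssim\delta^3$.

For (iii), note that $|\ip{M_i}{(\Pi\omega)^{\otimes2}}|\lesssim\delta^{1/4}|\omega|^2$ and $|\omega|^2e^{-|\omega|^2/2}\lesssim e^{-|\omega|^2/8}$. By parts (a) and (c) of Lemma~\ref{lem:levy},
\[
|\ip{T_{10}}{\Pi E_e}|\lesssim\delta^{1/4}\int\sum_{i\in\III}\lambda_i\ip\omega{\Pi u_i}^8e^{-|\omega|^2/8}\,d\nu\lesssim\delta^{1/4}\ip{T_8}{\Pi S_8}.
\]
By (\ref{eq:key}), (\ref{eq:S}) and (\ref{eq:kk}), the right side is $\lesssim\delta^{1/4}\cdot\delta\cdot\delta^{7/4}=\delta^3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tensor}}

It remains to control the flattening of $W$ along one leg. We do so by deleting directions one at a time.

The final set $\III$ has weight at least $\frac1{16}$, so $\sum_{i\in\III}\lambda_i|u_i|^2\geq\frac1{32}$. By (\ref{eq:k1}), there is a constant $c>0$ such that $h=\lfloor c/\delta\rfloor$ satisfies $hk_1\leq\frac1{64}$. Since $\delta\leq\eta^{1/3}$, we have $h\gtrsim1/\delta$ when $\eta$ is small.

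Let $\Pi\preceq\Pi_0$ be an orthogonal projection with $\operatorname{rank}(\Pi_0-\Pi)\leq h$. Then $\sum_{i\in\III}\lambda_i|\Pi u_i|^2\geq\frac1{32}-hk_1\geq\frac1{64}$. Keep only the terms $i=j$ in (\ref{eq:key}), and apply the Cauchy--Schwarz and Jensen inequalities:
\[
\|\Pi S_{10}\|_F^2\geq\sum_{i\in\III}\lambda_i^2|\Pi u_i|^{20}\geq\frac1n\Big(\sum_{i\in\III}\lambda_i|\Pi u_i|^{10}\Big)^2\geq\frac{64^{-10}}n.
\]
By (\ref{eq:eta}), the errors in parts (ii) and (iii) of Lemma~\ref{lem:W} are $\lesssim\eta/n\lesssim\eta\|\Pi S_{10}\|_F^2$. For small $\eta$, (\ref{eq:key}) therefore gives
\begin{equation}\label{eq:W}
\ip{T_{10}}{\Pi W}\gtrsim\|\Pi W\|_F^2\gtrsim\frac1n.
\end{equation}

Define $\Pi_1,\dots,\Pi_h$ recursively. Put $\phi_s=\|\Pi_sW\|_F$ and $\sigma_s=\|\Pi_sW\|_{\{1\}}$, which are positive by (\ref{eq:W}). Let $x_s$ be a top left singular vector of the flattening of $\Pi_sW$ along its first leg. It is a unit vector in the range of $\Pi_s$, and we set $\Pi_{s+1}=\Pi_s-x_sx_s^T$. Removing $x_s$ from the first leg alone lowers the squared Frobenius norm by $\sigma_s^2$. Hence $\phi_{s+1}^2\leq\phi_s^2-\sigma_s^2$, and
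\[
\sum_{s=0}^{h-1}\frac{\sigma_s^2}{\phi_s^4}\leq\sum_{s=0}^{h-1}\left(\frac1{\phi_{s+1}^2}-\frac1{\phi_s^2}\right)\leq\frac1{\phi_h^2}\lesssim n.
\]
So some $s<h$ has $\sigma_s\lesssim\sqrt{n\delta}\,\phi_s^2$. By symmetry and Lemma~\ref{lem:W}(i), $\|\Pi_sW\|_\flat\lesssim\sigma_s+\delta^2$. Using both inequalities in (\ref{eq:W}), we conclude that
\[
\phi_s^2\lesssim\ip{T_{10}}{\Pi_sW}\leq\delta\,\|\Pi_sW\|_\flat\lesssim\sqrt{n\delta^3}\,\phi_s^2+\delta^3\lesssim(\sqrt\eta+\eta)\,\phi_s^2.
\]
This is impossible when $\eta$ is small enough. Hence $n\delta^3\gtrsim1$.\qed

\section{Integrality Gap}\label{sec:gap}

We use the random instances of~\cite[Section 6]{BKS}, in an ambient dimension of order $n^{1/3}$.

\begin{theorem}\label{thm:gap}
There is $K=K(d,r)$ such that for every $n$ some nonzero $C\succeq0$ in $\KK^{dn\times dn}$ satisfies
\[
\OPT(C)\leq\left(\alpha^2+Kn^{-1/3}\right)\SDP(C).
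\]
\end{theorem}

We need the following form of~\cite[Theorem 13]{BKS}.

\begin{lemma}\label{lem:concave}
If $A\in\KK^{d\times k}$ has i.i.d.\ $\NNN(0,1)$ entries and $Y\in\KK^{k\times r}$, then $\EE\|AY\|_1\leq d\alpha\|Y\|_F$.
\end{lemma}

\begin{proof}
The matrix $AY$ has the law of $Z\Theta^{1/2}$, where $\Theta=Y^*Y$ and $Z\in\KK^{d\times r}$ has i.i.d.\ $\NNN(0,1)$ entries. The function $\Theta\mapsto\EE\tr(Z\Theta Z^*)^{1/2}$ is concave and invariant under orthogonal (or unitary) conjugation. Averaging over conjugations bounds it by its value at $(\tr\Theta/r)I$, which is $d\alpha\sqrt{\tr\Theta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $k=\lceil(d+1)n^{1/3}\rceil$, let $A_1,\dots,A_n\in\KK^{d\times k}$ have i.i.d.\ $\NNN(0,1)$ entries, and put $C_{ij}=A_iA_j^*$.

The program (\ref{eq:sdp}) also relaxes the problem with $k$ columns. So (\ref{eq:dual}), with $k$ in place of $r$ and $Y=I/\sqrt k$, gives $\sqrt{\SDP(C)}\geq\sum_i\tr W_i^{1/2}$, where $W_i=A_iA_i^*/k$. We have $\EE\tr W_i=d$ and $\EE\tr W_i^2\leq d\,(1+\frac{d+1}k)$. Since $\sqrt x\geq\frac12(3x-x^2)$ for $x\geq0$,
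\begin{equation}\label{eq:gap1}
\EE\sqrt{\SDP(C)}\geq nd\left(1-\frac{d+1}{2k}\right)\geq nd\left(1-\tfrac12n^{-1/3}\right).
\end{equation}

In what follows, suprema are over $\|Y\|_F\leq1$. By (\ref{eq:dual}), Lemma~\ref{lem:concave} and Gaussian symmetrization,
\[
\EE\sqrt{\OPT(C)}\leq nd\alpha+\sqrt{2\pi}\ \EE\sup_Y\sum_i\gamma_i\|A_iY\|_1,
\]
where the $\gamma_i$ are independent real standard Gaussians. Let $\Gamma_i$ be independent standard Gaussian vectors of the real Euclidean space $\KK^{d\times r}$. The trace norm is $\sqrt d$-Lipschitz for the Frobenius norm. So the Sudakov--Fernique inequality, applied conditionally on the $A_i$, gives
\[
\EE\sup_Y\sum_i\gamma_i\|A_iY\|_1\leq\sqrt d\ \EE\sup_Y\sum_i\re\tr(\Gamma_i^*A_iY)=\sqrt d\ \EE\Big\|\sum_iA_i^*\Gamma_i\Big\|_F\leq d\sqrt{2nkr}.
\]
Thus $\EE\sqrt{\OPT(C)}\leq nd\,(\alpha+2\sqrt{\pi kr/n})$. With (\ref{eq:gap1}), this gives $\EE\sqrt{\OPT(C)}\leq(\alpha+K'n^{-1/3})\,\EE\sqrt{\SDP(C)}$ for some $K'=K'(d,r)$. Some nonzero realization of $C$ satisfies the same inequality without the expectations.
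\end{proof}

Gaussian rounding does not reach this gap, even for signs.

\begin{proposition}\label{prop:hyperplane}
Let $\KK=\RR$ and $d=r=1$. For infinitely many $n$ there is $C\succeq0$ for which (\ref{eq:sdp}) has a unique solution, and hyperplane rounding of that solution has expected value at most $(\frac2\pi+O(n^{-1/2}))\,\SDP(C)$.
\end{proposition}

\begin{proof}
If $k\geq4$ is a power of $4$, then $\RR^k$ has $k/2+1$ orthonormal bases such that vectors from different bases have inner product $\pm k^{-1/2}$~\cite{CS}. Let $X$ have these $n=k(k/2+1)$ vectors $x_i$ as its rows, and let $C=XX^T$. Then $C$ is $k/2+1$ times a projection. So $G=C$ is optimal, and every optimal $G$ has the form $X\Theta X^T$ with $x_i^T(\Theta-I)x_i=0$ for all $i$.

The traceless matrices that are diagonal in one basis are orthogonal to those that are diagonal in another. Hence the $x_ix_i^T$ span a space of dimension $1+(k/2+1)(k-1)=k(k+1)/2$, which forces $\Theta=I$.

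Hyperplane rounding has expected value $\frac2\pi\sum_{ij}C_{ij}\arcsin C_{ij}\leq\frac2\pi\sum_{ij}C_{ij}^2+\sum_{ij}C_{ij}^4$. Finally, $\sum_{ij}C_{ij}^2=\SDP(C)=n(k/2+1)$ and $\sum_{ij}C_{ij}^4=3n/2$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

\begin{theorem}\label{thm:hard}
For all fixed $\KK$, $r\geq d\geq1$ and $\varepsilon>0$, it is NP-hard to approximate $\OPT(C)$, for $C\succeq0$, within a factor $\alpha^2+\varepsilon$.
\end{theorem}

The reduction and its decoding follow~\cite[Section 3]{BRS}. A Label Cover instance consists of a regular graph on a vertex set $\VVV$, together with maps $\pi_{ev},\pi_{ew}:[k]\to[k']$ for each edge $e=vw$. A labeling $a:\VVV\to[k]$ satisfies $e$ if $\pi_{ev}(a(v))=\pi_{ew}(a(w))$. We use the following result of~\cite{GRSW}, as stated in~\cite[Section 2]{BRS}.

\begin{theorem}[Smooth Label Cover]\label{thm:slc}
For all $\zeta,\gamma>0$ there are integers $k,k'$, and an integer $f$ that depends only on $\zeta$, for which the following is NP-hard: to distinguish instances in which some labeling satisfies every edge from instances in which every labeling satisfies less than a $\zeta$ fraction of the edges. This holds for instances with three further properties.
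\begin{enumerate}
\item For each $v$ and all labels $a\neq a'$, at most a $\gamma$ fraction of the edges $e$ at $v$ have $\pi_{ev}(a)=\pi_{ev}(a')$.
\item Every fiber of every $\pi_{ev}$ has at most $f$ elements.
\item Every set of $\mu|\VVV|$ vertices spans at least a $\mu^2/2$ fraction of the edges.
\end{enumerate}
\end{theorem}

Let $\mathcal G$ be the group of $d\times d$ monomial matrices whose nonzero entries lie in $\{\pm1\}$ if $\KK=\RR$, and in $\{\pm1,\pm\mathrm i\}$ if $\KK=\CC$. For $Y=(Y_1,\dots,Y_k)$ with $Y_a\in\KK^{d\times r}$, define
\[
\|Y\|^2=\sum_a\|Y_a\|_F^2,\qquad\Phi(Y)=\frac1{\sqrt d}\,\EE\Big\|\sum_aU_aY_a\Big\|_1,
\]
where the $U_a$ are independent and uniform in $\mathcal G$. Cauchy--Schwarz gives $\Phi(Y)\leq\|Y\|$. If one $Y_a$ equals $d^{-1/2}[\,I\ \ 0\,]$ and the others vanish, then $\Phi(Y)=\|Y\|=1$.

\begin{lemma}\label{lem:test}
For each $\varepsilon>0$ there is $\theta>0$, independent of $k$, such that $\Phi(Y)\leq\alpha\|Y\|+\varepsilon$ whenever $\|Y\|\leq1/\varepsilon$ and $\max_a\|Y_a\|_F\leq\theta$.
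\end{lemma}

\begin{proof}
Let $Z_a\in\KK^{d\times d}$ be independent matrices with i.i.d.\ $\NNN(0,1/d)$ entries. As real random vectors, $U_a$ and $Z_a$ have the same mean and covariance. Mollify the Lipschitz function $d^{-1/2}\|\cdot\|_1$ to obtain a function that is within $\varepsilon/3$ of it and has bounded third derivatives. Replace the $U_a$ by the $Z_a$ one at a time, as in Lindeberg's method. By Taylor's theorem, the expectation of the mollified function changes in total by at most $K_\varepsilon\sum_a\|Y_a\|_F^3\leq K_\varepsilon\theta/\varepsilon^2$, where $K_\varepsilon$ depends only on $\varepsilon,d,r$. Choose $\theta$ to make this at most $\varepsilon/3$. Lemma~\ref{lem:concave} gives $d^{-1/2}\EE\|\sum_aZ_aY_a\|_1\leq\alpha\|Y\|$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $\theta$ from Lemma~\ref{lem:test}. Apply Theorem~\ref{thm:slc} with
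\[
\zeta=\frac{\varepsilon^4}4\Big(\frac{\varepsilon\theta}2\Big)^4,\qquad f=f(\zeta),\qquad\gamma=\frac{\varepsilon^4}4\Big(\frac{\varepsilon\theta}{4f}\Big)^4.
\]
Let $\mathcal H$ be the space of families $y=(y_{v,a})_{v\in\VVV,\,a\in[k]}$ of vectors in $\KK^d$ such that
\begin{equation}\label{eq:fold}
\sum_{a\in\pi_{ev}^{-1}(j)}y_{v,a}=\sum_{a\in\pi_{ew}^{-1}(j)}y_{w,a}\qquad\text{for every edge }e=vw\text{ and every }j\in[k'].
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\mathcal H$. For each index $i=(v,U_1,\dots,U_k)\in\VVV\times\mathcal G^k$, define $A_iy=\sum_aU_a(\Pi y)_{v,a}$, and set $C_{ij}=A_iA_j^*$. The matrix $C$ has rational real and imaginary parts and is computable in polynomial time. By (\ref{eq:dual}), $\sqrt{\OPT(C)}=|\mathcal G|^k\sqrt{d|\VVV|}\cdot\mathrm{val}$, where
\[
\mathrm{val}=\max\left\{\EE_v\Phi(Y_v):\ \EE_v\|Y_v\|^2\leq1\right\}.
\]
Here $v$ is uniform in $\VVV$, and the maximum is over families of matrices $Y_{v,a}\in\KK^{d\times r}$ that satisfy (\ref{eq:fold}).

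If a labeling satisfies every edge, place $d^{-1/2}[\,I\ \ 0\,]$ at the label of each vertex and $0$ elsewhere. This shows that $\mathrm{val}\geq1$.

Conversely, suppose that a feasible family has $\EE_v\Phi(Y_v)\geq\alpha+3\varepsilon$. Let $\VVV_0$ be the set of $v$ with $\|Y_v\|\leq1/\varepsilon$ and $\max_a\|Y_{v,a}\|_F>\theta$. Vertices with $\|Y_v\|>1/\varepsilon$ have $\Phi(Y_v)\leq\varepsilon\|Y_v\|^2$, so they contribute at most $\varepsilon$ to the average. The other vertices outside $\VVV_0$ contribute at most $\alpha+\varepsilon$, by Lemma~\ref{lem:test}. Since $\Phi(Y_v)\leq1/\varepsilon$ on $\VVV_0$, we get $|\VVV_0|\geq\varepsilon^2|\VVV|$. So $\VVV_0$ spans at least an $\varepsilon^4/2$ fraction of the edges.

For $v\in\VVV_0$ define
\[
L_v=\{a:\|Y_{v,a}\|_F\geq\theta/2\},\qquad L_v'=\{a:\|Y_{v,a}\|_F\geq\theta/(4f)\}.
\]
These sets have at most $(2/\varepsilon\theta)^2$ and $(4f/\varepsilon\theta)^2$ elements respectively. By property 1 and a union bound, at most a $\gamma(4f/\varepsilon\theta)^4=\varepsilon^4/4$ fraction of the edges $e$ have an endpoint $v\in\VVV_0$ for which $\pi_{ev}$ is not injective on $L_v'$. Call the other edges inside $\VVV_0$ good. They form at least an $\varepsilon^4/4$ fraction of all edges.

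Let $e=vw$ be good. Pick $a$ with $\|Y_{v,a}\|_F>\theta$, and put $j=\pi_{ev}(a)$. The other labels in $\pi_{ev}^{-1}(j)$ lie outside $L_v'$, so the left side of (\ref{eq:fold}) has Frobenius norm at least $3\theta/4$. On the right side, the labels outside $L_w'$ contribute at most $\theta/4$, and at most one label lies in $L_w'$. So such a label exists, and it belongs to $L_w$.

Now label each $v\in\VVV_0$ independently and uniformly from $L_v$. Each good edge is satisfied with probability at least $(\varepsilon\theta/2)^4$. Hence some labeling satisfies at least a $\zeta$ fraction of the edges.

It is therefore NP-hard to distinguish $\mathrm{val}^2\geq1$ from $\mathrm{val}^2<(\alpha+3\varepsilon)^2$. As $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Open Problems and Future Work}\label{sec:open}

The constants in Theorems~\ref{thm:main} and~\ref{thm:gap} depend on $d$. We do not know whether $c_d$ can be taken independent of $d$. Nor do we know whether the coefficient of $n^{-1/3}$ in the integrality gap converges as $n\to\infty$, even for signs.

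Theorem~\ref{thm:gap} concerns only the relaxation (\ref{eq:sdp}), while Theorem~\ref{thm:hard} excludes only constant gains. A stronger relaxation might give a gain that decays more slowly than $n^{-1/3}$.

Algorithm~\ref{alg:main} optimizes over tensors of order ten and is not practical. It would be useful to know whether Gaussian rounding followed by a simple local ascent achieves the same order.

\end{document}
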